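# The Bang-Jensen–Gutin–Li conjecture holds asymptotically

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1996 Bang-Jensen, Gutin and Li conjectured that a strong digraph of order $n$ is Hamiltonian if $d(x)+d(y)\ge 2n-1$ for all nonadjacent $x,y$ with a common in-neighbour or a common out-neighbour. The best general bound, due to Bang-Jensen, Guo and Yeo (1999), is $5n/2-4$. We prove that $(2+o(1))n$ suffices. The constant $2$ is optimal.

## 1. Introduction

Digraphs have no loops or parallel arcs, but may have 2-cycles. Paths and cycles are directed, and $d(v)=d^+(v)+d^-(v)$. Following Li and Zhang [9], we call two nonadjacent vertices a *bad pair* if they have a common in-neighbour or a common out-neighbour. The digraphs without bad pairs are the *locally semicomplete* digraphs.

Meyniel [10] proved that a strong digraph of order $n\ge2$ is Hamiltonian if $d(x)+d(y)\ge 2n-1$ for all nonadjacent $x,y$. Strong locally semicomplete digraphs are also Hamiltonian, however sparse they are. The following conjecture would unify these results.

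**Conjecture** (Bang-Jensen, Gutin and Li [4]). *A strong digraph of order $n\ge 2$ in which $d(x)+d(y)\ge 2n-1$ for every bad pair is Hamiltonian.*

The known results are as follows.

- Bang-Jensen, Gutin and Li [4] proved the conjecture when, in addition, $\min\{d(x),d(y)\}\ge n-1$ for every bad pair.
- Bang-Jensen, Guo and Yeo [3] proved it when, in addition, $\min\{d^+(x)+d^-(y),\,d^-(x)+d^+(y)\}\ge n-1$ for every bad pair.
- With no additional hypothesis, they proved it with $5n/2-4$ in place of $2n-1$ [3]. To my knowledge this bound has not been improved.
- Li and Zhang [9], who record the conjecture as open, determined which strong digraphs are pancyclic when both vertices of every bad pair have degree at least $n$.

We determine the degree-sum threshold asymptotically.

**Theorem 1.** *For every $\varepsilon>0$ there is $n_0$ with the following property. If $D$ is a strong digraph of order $n\ge n_0$ and*
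$$d(x)+d(y)\ge(2+\varepsilon)n\quad\text{for every bad pair }\{x,y\},\tag{1}$$
*then $D$ is Hamiltonian.*

No minimum degree is assumed. The complete bipartite digraph with parts of sizes $m$ and $m+1$ shows that the constant $2$ cannot be lowered. The exact bound $2n-1$ is not proved here.

Both kinds of bad pair are needed. Wang, Chang and Wu [12] disproved the version of the conjecture that uses only common in-neighbours, and that version fails even asymptotically. To see this, split a complete digraph of order $n-2$ into nearly equal parts $A,B$ and fix one of its vertices $t$. Add vertices $x,y$ with $N^-(x)=A$, $N^-(y)=B$ and $N^+(x)=N^+(y)=\{t\}$. This digraph is strong and non-Hamiltonian, yet every nonadjacent pair with a common in-neighbour has degree sum at least $5n/2-6$.

Theorem 1 also gives a pancyclicity result under a degree-sum condition alone.

**Corollary 2.** *For every $\varepsilon>0$, every sufficiently large 2-strong digraph satisfying (1) is locally semicomplete or has cycles of all lengths $2,\dots,n$.*

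The non-pancyclic strong locally semicomplete digraphs are classified in [2].

*Proof.* If $D$ has a bad pair, then some vertex $h$ has $d(h)\ge n$. The digraph $D-h$ is strong, and its bad pairs have degree sum at least $(2+\varepsilon)n-4\ge(2+\varepsilon/2)(n-1)$. By Theorem 1 it is Hamiltonian. Häggkvist and Thomassen [8] proved that if a vertex outside a cycle of length $m$ is joined to it by at least $m+1$ arcs, then there are cycles of all lengths $2,\dots,m+1$. Apply this to $h$. ∎

**Outline.** We partition $D$ into highly connected *hubs*, vertices in few 2-cycles, and a small exceptional set. We then complete every hub to obtain a digraph $D^+$. The main step (Section 4) merges two parallel paths of $D^+$ from their common start. We show that merging can stop only in a hub that is strictly larger than all other relevant hubs. Merging from the common end must therefore stop in the same hub, and then the two paths can be concatenated. Sections 3 and 5 allow us to remove the added arcs.

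The proof builds on path merging [1], vertex insertion [6] and the absorbing method [11]. We also use Ghouila-Houri's theorem [7]: a strong digraph of order $m\ge2$ with all degrees at least $m$ is Hamiltonian. For general background see [5].

## 2. Preliminaries and the partition

Assume $0<\varepsilon\le1$ and put $\gamma=\varepsilon/100$. Let $D$ be a strong digraph on a vertex set $V$ satisfying (1), with $n$ sufficiently large.

Let $m(u,v)\in\{0,1,2\}$ be the number of arcs of $D$ between $u$ and $v$, and put $d(v,S)=\sum_{u\in S}m(u,v)$. Call $u$ and $v$ *mates* if $m(u,v)=2$.

A *link* of a pair $\{x,y\}$ is a vertex $r$ with $m(r,x)+m(r,y)\ge3$. A link is a mate of one of $x,y$ and is adjacent to the other. In particular, $x\to r\to y$ or $y\to r\to x$. A pair with $\lambda$ links has degree sum at most $2n+2\lambda$. Hence
$$\text{every bad pair has at least }\varepsilon n/2\text{ links.}\tag{2}$$

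Call $v$ *light* if $d(v)<(1+\varepsilon/2)n$, and *heavy* otherwise. Two light vertices never form a bad pair. This gives two standard facts.

**Lemma 3.**

(a) *Let $P,Q$ be disjoint paths of light vertices whose first vertices are adjacent. Then some path on $V(P)\cup V(Q)$ starts at the first vertex of $P$ or $Q$ and ends at the last vertex of $P$ or $Q$.*

(b) *Let $P$ be a path from $u$ to $u'\neq u$ whose inner vertices are light. If $v\notin V(P)$ is light and $u\to v\to u'$, then $v$ can be inserted between two consecutive vertices of $P$.*

*Proof.* (a) Say the first vertex $p$ of $P$ dominates that of $Q$. If $P=p$, take $PQ$. Otherwise the first vertices of $P-p$ and $Q$ are both dominated by $p$, so they are adjacent. Apply induction and prepend $p$.

(b) Take the last vertex of $P-u'$ that dominates $v$. Its successor is either $u'$, or a light vertex that is adjacent to $v$ and does not dominate $v$. In both cases $v$ dominates the successor. ∎

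For $0<\eta<1$, let $N(\eta)$ be an integer such that every 5-colouring of the pairs of an $N(\eta)$-set has a monochromatic subset of size greater than $2/\eta+4$. Put $\mu(\eta)=9N(\eta)/\eta^5$.

**Lemma 4.** *There are $\eta\le\gamma/16$, bounded below by a positive constant depending only on $\varepsilon$, and a partition $V=L\cup E\cup K_1\cup\dots\cup K_k$ with the following properties.*

- **(P1)** *Each vertex of $L$ has at most $\gamma n$ mates. Each vertex of $K_i$ has at least $\eta n$ mates in $K_i$ and at most $\gamma n$ mates outside $K_i$. Each vertex of $E$ has at least $\eta n$ mates.*
- **(P2)** *Each $D[K_i]$ is strong, and remains so after deleting any set of at most $\eta n$ vertices. There is no arc from $K_j$ to $K_i$ for $j>i$.*
- **(P3)** $(|E|+3)\mu(\eta)\le\eta^3n$.

*Proof.* For a given $\rho\in(0,1)$, put $J=\lceil2/\rho\rceil$ and
$$\eta_J=\rho/4,\qquad \eta_j=\frac{\eta_{j+1}^3}{4\mu(\eta_{j+1})}\quad(0\le j<J),\qquad \psi(\rho)=\gamma\eta_0/8.$$
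Let $\rho_0=\gamma/4$ and $\rho_{i+1}=\psi(\rho_i)$. Let $U_i$ be the largest, possibly empty, set in which every vertex has at least $\rho_in$ mates. These sets increase with $i$, so $|U_{i+1}\setminus U_i|\le\gamma n/4$ for some $i\le4/\gamma$. Put $U=U_i$ and $\rho=\rho_i$, and use the numbers $J,\eta_j$ belonging to this $\rho$.

The vertices outside $U_{i+1}$ can be deleted one at a time, each having fewer than $\rho_{i+1}n$ remaining mates. So at most $\rho_{i+1}n^2$ pairs of mates meet $V\setminus U_{i+1}$. Let $E_0$ consist of the vertices with at least $\gamma n/4$ mates outside $U_{i+1}$. Then $|E_0|\le8\rho_{i+1}n/\gamma=\eta_0n$. Each vertex outside $E_0$ has at most $\gamma n/2$ mates outside $U$. Each vertex outside $U$ has fewer than $\rho n$ mates in $U$.

Suppose $E_j$ is defined and $|E_j|\le2\eta_jn\le\rho n/2$. Every vertex of $U\setminus E_j$ has at least $\rho n/2$ mates in its strong component of $D[U\setminus E_j]$, so there are fewer than $J$ components. If $j<J$ and some component becomes non-strong on deleting at most $\eta_{j+1}n$ vertices, add those vertices to $E_j$ to form $E_{j+1}$. Then $|E_{j+1}|\le2\eta_{j+1}n$ and the number of components increases. The process therefore stops at some $j<J$.

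Put $E=E_j$, $\eta=\eta_{j+1}$ and $L=V\setminus(U\cup E)$. Let $K_1,\dots,K_k$ be the strong components of $D[U\setminus E]$ in an acyclic order. Properties (P1) and (P2) follow from the statements above. Finally $|E|\mu(\eta)\le\eta^3n/2$, which gives (P3) for large $n$. ∎

Fix this partition. The sets $K_i$ are the *hubs*. Vertices of $E$ are *exceptional*, and all other vertices are *ordinary*. Note that $0\le k\le1/\eta$, that all vertices of $L$ are light, and that $n$ is large compared with any fixed function of the finitely many possible values of $\eta$.

Let $D^+$ be obtained from $D$ by adding all missing arcs inside each hub. **The words adjacent, bad, mate and link, and the symbol $\to$, always refer to $D$.** An arc of $D^+$ is an arc of $D$ unless its ends lie in the same hub.

## 3. Tidying paths

A *run* of a path in $D^+$ is a maximal subpath contained in $L$ or in a single hub.

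**Lemma 5.** *For every path of $D^+-E$ there is a path with the same vertex set, first vertex and last vertex that has at most $\mu(\eta)$ runs.*

*Proof.* A *bridge* is a subpath with at least one arc, with both ends in hubs and all inner vertices in $L$, other than a single arc inside a hub. Its *type* is $(K,K')$ if it starts in the hub $K$ and ends in the hub $K'$. Choose a path $W$ with the prescribed vertex set and ends and with as few bridges as possible. Write $N=N(\eta)$.

*A cutting operation.* Suppose a path contains $N$ bridges of type $(K,K')$. We claim that its vertices can be partitioned into three paths:

- one from its first vertex to $K$;
- one from $K'$ to $K$;
- one from $K'$ to its last vertex.

Together these paths have two fewer bridges of type $(K,K')$, and all bridges of other types are unchanged. We will use this claim only when the path contains at least $N+1$ bridges of the type, and we prove it in that form.

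If two of the bridges are single arcs, delete those two arcs. Otherwise $N$ of them have nonempty interiors.

The first vertex $f$ of such an interior has $d(f)\ge\eta n$. Indeed, its predecessor has at least $\eta n$ mates in $K$. Either $f$ is adjacent to all of them, or $f$ lies in a bad pair and (2) applies. Pairwise nonadjacent light vertices have disjoint in-neighbourhoods and disjoint out-neighbourhoods, so their degrees sum to at most $2n$. Hence at most $2/\eta$ of these first vertices are pairwise nonadjacent.

Give a pair of interiors colour $0$ if their first vertices are nonadjacent. Otherwise merge them by Lemma 3(a). Use one of four further colours to record whether the merged path starts in the earlier or the later interior, and in which of them it ends. We obtain four interiors whose pairs all have the same nonzero colour. Write the path as
$$W_0I_1W_1I_2W_2I_3W_3I_4W_4,$$
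where $I_1,\dots,I_4$ are these interiors. Let $I_{13}$ and $I_{24}$ be the merged paths. The required paths are given in the table.

| start, end | first path | second path | third path |
|---|---|---|---|
| earlier, earlier | $W_0I_{13}W_1I_{24}W_2$ | $W_3$ | $W_4$ |
| later, later | $W_0$ | $W_1$ | $W_2I_{13}W_3I_{24}W_4$ |
| earlier, later | $W_0I_{13}W_3$ | $W_2$ | $W_1I_{24}W_4$ |
| later, earlier | $W_0$ | $W_3I_{24}W_2I_{13}W_1$ | $W_4$ |

*Applying the operation.* Put $M=(2k+1)N$. Call a type *popular* if it occurs more than $M$ times in $W$. Suppose the popular types, viewed as arcs between hubs, contain a directed cycle, possibly a loop. Apply the operation once for each type on this cycle. This is possible because there are never more than $2k+1$ paths.

Represent each current path by an edge from the hub where it starts to the hub where it ends, but use two extra nodes for the start and end of $W$. An operation replaces an edge $AA'$ by the edges $AK$, $K'K$ and $K'A'$. The edges therefore remain weakly connected. The operation adds $2$ to the in-degree of $K$ and to the out-degree of $K'$, so after all the operations every hub is balanced.

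Hence there is an Euler trail from the start node to the end node. Concatenate the paths in this order, using arcs of $D^+$ inside hubs. The result has the same vertices and ends as $W$ and fewer bridges, a contradiction.

So the hubs can be ordered with all popular types pointing forwards. For any cut of this order into an initial and a final segment, $W$ crosses backwards at most $k^2M-1$ times, and thus forwards at most $k^2M$ times. Every type therefore occurs at most $k^2M$ times. So $W$ has at most $k^4M$ bridges and at most $2k^4M+3\le\mu(\eta)$ runs. ∎

## 4. A cycle of $D^+$ through all ordinary vertices

**Proposition 6.** *For every $E'\subseteq E$, every strong component $H$ of $D^+-E'$ with at least two vertices has a cycle containing all its ordinary vertices.*

Throughout this section, let $H$ be a counterexample with as few vertices as possible. Paths and cycles are taken in $H$. A hub meeting $H$ is contained in $H$. An ordinary mate of a vertex of $H$ lies in $H$, and hence so does every ordinary link of a pair in $H$.

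A *theta* is a triple $(T,P,Q)$ of disjoint nonempty paths such that $TP$ and $TQ$ both close up to cycles. We call $T$ the *trunk* and $P,Q$ the *branches*. The roles of $P$ and $Q$ are symmetric. A theta is *obstinate* if no cycle of $H$ contains all its ordinary vertices.

**Lemma 7.** *There is an obstinate theta.*

*Proof.* Let $C$ be a cycle with as many ordinary vertices as possible. An *ear* is a path of $H-V(C)$ whose first vertex has an in-neighbour on $C$ and whose last vertex has an out-neighbour on $C$, in $H$. By the choice of $C$, an ear containing an ordinary vertex forms an obstinate theta with $C$.

So suppose the set $A$ of vertices on ears is contained in $E$. Then $Y=V(H)\setminus(V(C)\cup A)$ is nonempty. Since $H$ is strong, it has no arc from $C$ to $Y$, and it has an arc from $A$ to $Y$.

Take an ear sending an arc to $Y$. Let $c$ be its last vertex with an out-neighbour $v\in Y$. Let $u$ be the successor of $c$ on the ear, or an out-neighbour of $c$ on $C$ if $c$ is last. Then $u$ has no out-neighbour in $Y$. Also $v\not\to u$, since $v$ is on no ear. Thus $\{u,v\}$ is bad, and by (2) it has an ordinary link $r\in V(C)\cup Y$. If $r\in V(C)$ then $v\to r$, and if $r\in Y$ then $v\to r\to u$. In both cases $v$ lies on an ear, a contradiction. ∎

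**Lemma 8.** *For every obstinate theta there is an obstinate theta whose branches have the same two last vertices and both begin in one hub $Z$. Moreover, $Z$ is strictly larger than every other hub in $H$.*

*Proof of Proposition 6 from Lemma 8.* Apply Lemma 8 to an obstinate theta. All our assumptions are preserved by reversing every arc and the order of the hubs. We may therefore apply the reversed lemma to the resulting theta, keeping the first vertices of its branches. Now both branches begin and end in the unique largest hub of $H$. Then $TPQ$ is a cycle, contradicting obstinacy. ∎

The rest of this section proves Lemma 8.

### 4.1. Optimal thetas

Consider all obstinate thetas whose branches have the prescribed unordered pair of last vertices. Write $t$ and $s$ for the first and last vertices of $T$, and $p_1,q_1$ for the first vertices of $P,Q$. Let $Z$ be the hub containing $s$, with $Z=\emptyset$ if there is none. Put $\iota=i$ if $Z=K_i$, and $\iota=0$ if $Z=\emptyset$.

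Let $\ell_j$ be the number of vertices of $L$ on $T$ before the $j$th exceptional vertex of $T$. Put $\ell_j=\infty$ if $T$ has fewer than $j$ exceptional vertices. The *rank* of the theta is
$$\bigl(\text{number of ordinary vertices},\ -\ell_1,\dots,-\ell_{|E|},\ |V(T)\cap L|,\ \iota\bigr).$$
A theta is *optimal* if its rank is lexicographically largest.

Every rearrangement below keeps all vertices of the theta. It yields either a cycle, which is impossible by obstinacy, or an obstinate theta whose branches have the same last vertices. We will not mention the first alternative again.

A theta is *tidy* if $T,P,Q$ have at most $2\eta^3n$ runs in total. Applying Lemma 5 to the at most $|E|+3$ maximal $E$-free subpaths of $T,P,Q$ preserves the rank. So by (P3) there is an optimal theta with at most $\eta^3n$ runs.

A hub vertex of $H$ is *free* if it is not an end of a run of $T$, $P$ or $Q$. In particular, hub vertices of $H$ off the theta are free. Since hubs are complete in $D^+$, free vertices can be removed from their positions and used elsewhere. We do this without further comment. For a tidy theta, at most $4\eta^3n$ hub vertices of $H$ are not free.

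For $x\in V(Q)$ and $y\in V(P)$, let $Q^0$ and $P^0$ be the parts of $Q$ and $P$ before $x$ and $y$. Call $\{x,y\}$ a *front pair* if either

- $x=q_1$ and $y=p_1$; or
- $p_1$, $q_1$ and all vertices of $P^0$ and $Q^0$ lie in $Z$.

In either case $TP^0Q$ and $TQ^0P$ are cycles.

**Claim 1.** *Let $\{x,y\}$ be a front pair of an optimal theta, and let $w$ be $x$ or a later vertex on the branch of $x$. Let $R$ be a path from $w$ to $y$ whose inner vertices are free or off the theta. Then $w\in Z$, and $R$ contains no ordinary vertex off the theta.*

*Proof.* Say $x\in V(Q)$. Take the new trunk $TP^0Q[q_1,w]$. One branch is the part of $Q$ after $w$. The other follows $R-w$ to $y$ and continues along $P$.

If $R$ adds an ordinary vertex, the rank increases. It also increases if the part added to the trunk meets $E\cup L$. Otherwise that part consists of hub vertices, and by (P2) the index $\iota$ increases unless $w\in Z$. ∎

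### 4.2. Links in $L$

The next claim is where the minimality of $H$ is used.

**Claim 2.** *A front pair of a tidy optimal theta has at most $2\gamma n$ links in $L$.*

*Proof.* First consider any front pair $\{a,b\}$ with $a\in E$, say $a\in V(Q)$. Let $X_a$ be the set of vertices of $H-a$ that cannot be reached from $t$ in $H-a$. No arc of $H-a$ enters $X_a$. In particular, every ordinary mate of a vertex of $X_a$ lies in $X_a$.

The set $X_a$ avoids $Z$ and the cycle $TQ^0P$. Every $u\in X_a$ can be reached from $a$ through $X_a$. So $u$ is the end of an *access path*: a possibly trivial path that starts at a vertex $w\in V(Q)\cap(X_a\cup\{a\})$ and whose other vertices lie in $X_a$, off the theta. Note that $w\notin Z$.

We establish three facts.

**(i)** *$X_a$ contains an out-neighbour of $a$, and no vertex of $X_a$ is adjacent to $b$.*

The vertex $a$ is not last on $Q$, since otherwise $TQ^0P$ contains all ordinary vertices of the theta. Suppose its successor is not in $X_a$. Then all vertices of the theta other than $a$ lie in one strong component of $H-a$. By the minimality of $H$, that component has a cycle through all its ordinary vertices. This contradicts obstinacy.

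For $u\in X_a$ we have $b\not\to u$ because $b\notin X_a\cup\{a\}$. An arc $u\to b$ would extend an access path to a path forbidden by Claim 1.

**(ii)** *Suppose $v\in(L\cap V(H))\setminus X_a$ has a common in-neighbour or out-neighbour in $D$ with some $u\in X_a$. Then some vertex of $X_a$ dominates $v$.*

We have $v\not\to u$, so we may assume that $\{u,v\}$ is bad. Since $v$ has at most $\gamma n$ mates, (2) gives an ordinary link $r$ that is a mate of $u$. Then $r\in X_a$. Since $r$ is adjacent to $v$, we get $r\to v$.

**(iii)** *The vertex $a$ has at most one mate in each run of $T$ contained in $L$.*

Suppose $v,v'$ are two such mates, with $v$ before $v'$, and let $v^+$ be the successor of $v$. By (i) and (ii), $X_a$ sends an arc to $v'$. Applying (ii) repeatedly backwards along the run, we find $u\in X_a$ with $u\to v^+$.

Take an access path from $w$ to $u$, and form the trunk $T[t,v]\,Q[a,w]$. One branch is the part of $Q$ after $w$. The other consists of the access path without $w$, followed by $T[v^+,s]\,Q^0P$. If $T[t,v]$ has $j$ exceptional vertices, then $\ell_1,\dots,\ell_j$ are unchanged, while $\ell_{j+1}$ decreases because $v^+\in L$. This contradicts optimality and proves (iii).

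Now suppose a front pair has more than $2\gamma n$ links in $L$. Name it $\{a,b\}$ so that more than $\gamma n$ of these links are mates of $a$, and say $a\in V(Q)$. By (P1), $a\in E$.

By Claim 1, none of these mates lies on $P$ or off the theta. By (iii), at most $2\eta^3n<\gamma n$ lie on $T$. So one of them, $v$, lies on $Q$. Claim 1 gives $v\not\to b$. Hence $b\to v$, and so $v\notin X_a$. By (i) and (ii), some $u\in X_a$ dominates $v$. By (i), $\{u,b\}$ is a bad pair.

Let $r$ be an ordinary link of $\{u,b\}$. It is adjacent to $b$, so $r\notin X_a$. Therefore $u\to r$ and $r$ is a mate of $b$. By Claim 1, applied to an access path extended by $r$ and $b$, the vertex $r$ is neither free nor off the theta. By Claim 1 applied to the arc $rb$, it is not in $L\cap V(Q)$.

Thus $b$ has at least $\varepsilon n/2-|E|-4\eta^3n>\gamma n$ such mates in $L\cap(V(T)\cup V(P))$. So $b\in E$, and (i)–(iii) also apply to $b$. By (iii) we can choose the link $r$ in $L\cap V(P)$.

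Every vertex of $X_a$ can be reached from $t$ along $T$, $Q$ and an access path, avoiding $b$. Hence $X_a\cap X_b=\emptyset$, and $r\notin X_b$ because $u\to r$. Since $a\notin X_b$ and $b\notin X_a$, there are no arcs between $X_a$ and $X_b$.

By (i) and (ii) for $b$, some $u'\in X_b$ dominates $r$. So $\{u,u'\}$ is bad. An ordinary link of this pair is a mate of one of its vertices and is adjacent to the other. This gives an arc between $X_a$ and $X_b$, a contradiction. ∎

Together with (2), Claim 2 gives:
$$\text{a bad front pair of a tidy optimal theta has at least }\varepsilon n/4\text{ links in hubs.}\tag{3}$$

### 4.3. Both branches can start in $Z$

Fix an optimal theta with at most $\eta^3n$ runs, and let $F$ be its set of free vertices. The optimal thetas constructed below have only $O(k)$ additional runs, so they are tidy. Vertices of $F$ that are not moved remain free in them.

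Suppose neither $p_1$ nor $q_1$ lies in $Z$. Then they have the common in-neighbour $s$ in $D$. By (3), they are adjacent or have a free link. Both cases contradict Claim 1. So we may assume $p_1\in Z$.

The branch $Q$ is not contained in $Z$, since otherwise $TQP$ is a cycle. Let $x$ be its first vertex outside $Z$. Note that $x\notin F$.

A *route to $x$* is a path ending at $x$ whose first vertex is its only vertex in $Z$, and all of whose vertices except $x$ lie in $F$. Since hubs are complete, a route can be shortened to at most $2k+2$ vertices without changing its first two vertices. Whenever we choose a route, we choose it this short.

**Claim 3.** *There is a route to $x$.*

*Proof.* The predecessor $z_0$ of $x$ on the cycle $TQ$ lies in $Z$. Choose a mate $z\in Z\cap F$ of $z_0$ and move it to the front of $P$. The new theta is optimal. In it, $\{x,z\}$ is a front pair with the common in-neighbour $z_0$ in $D$.

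By (3), there is a path of length one or two from one of $x,z$ to the other, with its inner vertex (if any) in $F$. By Claim 1 it goes from $z$ to $x$, and so it contains a route. ∎

If $q_1\notin Z$, then $x=q_1$, and we extend $Q$ backwards along a route. We now have an optimal theta with $s,p_1,q_1\in Z$. From now on $(T,P,Q)$, $F$ and routes refer to this theta.

Let $x$ and $y$ be the first vertices of $Q$ and $P$ outside $Z$, and let $Q^0,P^0$ be the parts before them. The argument above applies to both branches, so $x$ and $y$ exist and there are routes to both. Let $Z_x,Z_y\subseteq Z\cap F$ be the sets of first vertices of routes to $x$ and to $y$.

**Claim 4.** *Take a route to $x$ and a route to $y$, with second vertices $x^*$ and $y^*$. Then the routes are disjoint, and no vertex of $F$ outside them is adjacent to both $x^*$ and $y^*$. In particular, $Z_x\cap Z_y=\emptyset$.*

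*Proof.* Suppose the routes meet outside $Z$. Let $w$ be the last vertex of the route to $y$ that lies on the route to $x$. Extend the trunk by $P^0Q^0$ and by the route to $x$ as far as $w$. Let the branches follow the remainders of the two routes and then $Q$ and $P$. This increases $\iota$, a contradiction.

So the routes share at most their first vertex. Take the trunk $TP^0Q^0$, followed by this common vertex if there is one. Let the branches follow the routes and then $Q$ and $P$. This theta is optimal, and $\{x^*,y^*\}$ is a front pair of it.

By Claim 1, $x^*$ and $y^*$ are nonadjacent, and no vertex of $F$ outside the routes is the middle of a path of length two between them. By (3), they are therefore not a bad pair. So they have no common in-neighbour or out-neighbour in $D$. Both assertions follow. ∎

### 4.4. The hub $Z$ is the largest

By (P2), $D[Z\cap F]$ is strong. By Claims 3 and 4, $Z_x$ is a nonempty proper subset of $Z\cap F$. So $D$ has an arc $z_x\to z$ with $z_x\in Z_x$ and $z\in(Z\cap F)\setminus Z_x$. Fix a route from $z_x$ to $x$, and let $x^*$ be its second vertex.

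Form a theta with trunk $TQ^0$. One branch follows this route and then $Q$. The other is $P$ with $z$ moved to its front. This theta is optimal and has $\{x^*,z\}$ as a front pair. We have $z\not\to x^*$ because $z\notin Z_x$, and $x^*\not\to z$ by Claim 1. Since $z_x$ dominates both vertices, $\{x^*,z\}$ is bad.

In the same way we obtain a route to $y$ with second vertex $y^*$, and a vertex $z'\in(Z\cap F)\setminus Z_y$, such that $\{y^*,z'\}$ is a bad front pair of a tidy optimal theta. Put
$$\sigma(v)=m(v,x^*)+m(v,z)+m(v,y^*)+m(v,z').$$
By (1), $\sum_{v\in V}\sigma(v)\ge(4+2\varepsilon)n$.

Let $Y$ consist of the following vertices:

- the links in $L$ of the two pairs;
- the mates of $z$ or $z'$ outside $Z$;
- the vertices of $E$, the hub vertices of $H$ outside $F$, the vertices of the two routes, and $z,z'$.

By Claim 2, (P1) and (P3), $|Y|\le4\gamma n+2\gamma n+\gamma n=7\gamma n$. Let $K\ne Z$ be a hub in $H$. We bound $\sigma(v)$ for $v\notin Y$.

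*If $v\notin Z$, then $\sigma(v)\le4$.* Suppose $v$ is a link of $\{x^*,z\}$. Then $v\in F$, and $v$ is a mate of $x^*$ adjacent to $z$. An arc $z\to v$ would give a route $z\,v\,x^*\cdots x$, contrary to $z\notin Z_x$. An arc $v\to z$ would give a path $x^*vz$, contrary to Claim 1. So $v$ is not a link of this pair. By symmetry it is not a link of the other pair.

*If $v\in K$, then $\sigma(v)\le3$.* By Claim 4, $v$ is nonadjacent to one of $x^*,y^*$, say $x^*$. It is not a mate of $z$, so $m(v,x^*)+m(v,z)\le1$. The other pair contributes at most $2$, since $v$ is not a link of it.

*If $v\in Z$, then $\sigma(v)\le5$.* An arc $x^*\to v$ would give the path $x^*vz$ in $D^+$, contrary to Claim 1. Likewise $y^*\not\to v$. By Claim 4, $m(v,x^*)+m(v,y^*)\le1$.

Since $\sigma\le8$ everywhere, we obtain
$$(4+2\varepsilon)n\le4n+|Z|-|K|+5|Y|\le4n+|Z|-|K|+35\gamma n.$$
Hence $|Z|>|K|$. This proves Lemma 8 and Proposition 6. ∎

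## 5. Proof of Theorem 1

By Proposition 6 with $E'=\emptyset$, some cycle of $D^+$ contains all ordinary vertices. Open it at an arc and apply Lemma 5 to its maximal $E$-free subpaths. The resulting path has at most $\eta^3n$ runs. Delete the inner vertices of all runs that lie in hubs, and close the path again. We obtain a cycle $C_0$ of $D^+$ with three properties:

- $L$ is the union of at most $\eta^3n$ subpaths of $C_0$, which we call the *$L$-segments*.
- $C_0$ has at most $2\eta^3n$ hub vertices.
- $C_0$ has an arc inside every hub, because every hub has more than $\eta^3n$ vertices.

### Ports

Say that a vertex is *attached* to a hub $K$ if it has at least $\eta^2n/2$ mates in $K$. Every vertex of $K$ is attached to $K$. An ordered pair $(h,h')$ *serves* $(u,u')$ if $h\to u$ and $u'\to h'$.

Let $q=\lceil(\log n)^2\rceil$. For each hub $K$ choose two families of $q$ ordered pairs, called *ports*, picking all entries independently and uniformly from $K\setminus V(C_0)$. Let $u,u'$ be attached to $K$, possibly with $u=u'$. A given port of $K$ serves $(u,u')$ with probability at least $(\eta^2/4)^2$.

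We have $(1-\eta^4/16)^q=o(n^{-2})$, and the probability of a repeated entry is $o(1)$. So we can fix the ports such that all entries are distinct and each family of $K$ serves every pair of vertices attached to $K$.

Insert the ports of $K$ into an arc of $C_0$ inside $K$, with $h$ immediately before $h'$ for each port $(h,h')$. The cycle now has at most $3\eta^3n$ hub vertices.

### Returning to $D$

In turn, replace each arc $uv$ of this cycle that lies inside a hub $K$ by a path of $D[K]$ with at most $2/\eta$ inner vertices, all previously unused.

This is possible. At most $3\eta^3n(1+2/\eta)\le\eta n/2$ hub vertices are ever used. Delete the used vertices other than $u,v$ from $D[K]$. By (P2), the remaining digraph is strong, and stays strong after deleting up to $\eta n/2$ further vertices. So each distance layer from $u$ strictly between $u$ and $v$ has more than $\eta n/2$ vertices. A shortest path from $u$ to $v$ is therefore short enough.

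We obtain a cycle $C_1$ of $D$. The *interior* of a port $(h,h')$ is the part of the current cycle strictly between $h$ and $h'$. In $C_1$ these interiors consist of hub vertices and have $o(n)$ vertices in total.

### Planning the insertion of heavy vertices

Let $S_0$ consist of $V(C_1)$ and all light vertices. As long as possible, choose $v_i\notin S_{i-1}$ with
$$d(v_i,S_{i-1})\ge|S_{i-1}|+\gamma n,\tag{4}$$
and put $S_i=S_{i-1}\cup\{v_i\}$. Suppose the process ends with $S_p$, and put $R=V\setminus S_p$.

Every $v\in R$ is heavy, so
$$d(v,R)\ge(1+\varepsilon/2)n-|S_p|-\gamma n\ge|R|+\gamma n.$$
If $v$ lies in a hub $K$, then (P1) gives $d(v,R\setminus K)\le|R\setminus K|+\gamma n$. Hence $d(v,R\cap K)\ge|R\cap K|$.

It follows that $D[R\cap K]$ has a Hamilton path whenever it is nonempty. Indeed, add a new vertex that is a mate of all the others, and apply Ghouila-Houri's theorem.

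### Completing the cycle

**Step 1.** For each hub $K$ meeting $R$, take a Hamilton path of $D[R\cap K]$, say from $u$ to $u'$. Choose a port in the first family of $K$ that serves $(u,u')$, and replace its interior by this path.

**Step 2.** While some light vertex $v$ is off the cycle, do the following.

If $v$ is attached to a hub, choose a port in the second family of that hub serving $(v,v)$. If all vertices of its interior are light, insert $v$ by Lemma 3(b). Otherwise replace the interior by $v$.

If $v$ is attached to no hub, then $v\in E$. By (P1) it has at least $\eta n-k\eta^2n/2-|E|>\eta^3n$ mates in $L$. Two of them lie in the same $L$-segment. These segments only ever receive light vertices during this step, so Lemma 3(b) inserts $v$ there.

Each port has its interior replaced at most once, since afterwards its interior is light. So Step 2 terminates. The cycle now has vertex set $(S_0\setminus B)\cup(R\setminus E)$, where $B$ is a set of $o(n)$ discarded heavy vertices.

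**Step 3.** Insert $v_1,\dots,v_p$ in order, each between two consecutive vertices outside $R$. To see that this is possible, delete $R$ from the current cycle. What remains is a cycle or a union of at most $k$ paths, with vertex set $S_{i-1}\setminus B$. If $v_i$ cannot be inserted into any of its arcs, then
$$d(v_i,S_{i-1}\setminus B)\le|S_{i-1}\setminus B|+k.$$
This contradicts (4), because $|B|=o(n)$.

**Step 4.** At most $|B|+|E|\le\gamma n$ vertices remain off the cycle, and all are heavy. Each is joined to the cycle by at least $(1+\varepsilon/2-2\gamma)n>n$ arcs, so it can be inserted between two consecutive vertices. Inserting them one at a time gives a Hamilton cycle of $D$. ∎
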